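\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{leftmargin=5ex,label={\rm(\roman*)}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\perf}{{\rm pf}}
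\newcommand{\sm}{\setminus}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Cycle spaces of non-complete algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the algebraic form of the Levi problem for cycle spaces, in arbitrary characteristic. If the coherent cohomology of a quasi-projective variety vanishes above degree $q$, then the Chow varieties of its complete $q$-dimensional cycles are affine. If that cohomology is only finite dimensional, their normalizations are proper over affine varieties. The required functions come from a version of the Andreotti--Norguet integral with values in Witt vectors.
\end{abstract}

\maketitle

\section*{Introduction}

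Andreotti and Norguet~\cite{AN} discovered that partial convexity of a complex manifold turns into holomorphic convexity of its space of compact cycles: cohomology classes, integrated over the cycles, give functions which blow up at the boundary. This Levi problem for cycle spaces was developed by Norguet--Siu~\cite{NS} and by Barlet~\cite{Ba}, who proved that the $q$-cycles of a $q$-complete space form a Stein space. (The indexing is such that $0$-complete means Stein.) Barlet--V\^aj\^aitu~\cite{BV} obtained results of this kind from the vanishing of analytic coherent cohomology, for certain classes of spaces.

In algebraic geometry, Hartshorne~\cite{H1,H2,H3} replaced partial convexity by the vanishing, or the finite dimensionality, of coherent cohomology above degree $q$. For $q=0$ the geometric content of these conditions is known. The first gives affine schemes, by Serre's criterion. The second gives schemes which are proper over affine ones, by Goodman--Hartshorne~\cite{GH}. The purpose of this article is to prove the corresponding statements for every $q\ges1$, with points replaced by $q$-cycles.

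\begin{mainthm}[cf.~\ref{thm:main}]
Let $X$ be a projective scheme over an algebraically closed field, and $U\subset X$ an open subset. Let $\Chow_{q,d}(U)$ be the Chow variety of effective $q$-cycles of degree $d$ on $X$ whose support is contained in $U$.
\begin{enumerate}
\item Suppose $H^i(U,\cF)$ is finite dimensional for all $i>q$ and all coherent $\cF$. Then the normalization of each component of $\Chow_{q,d}(U)$ is proper over an affine variety. In particular, its algebra of regular functions is finitely generated.
\item Suppose these groups vanish. Then $\Chow_{q,d}(U)$ is affine.
\end{enumerate}
\end{mainthm}

Nothing is assumed about the characteristic, the singularities of $U$, or the boundary. To our knowledge neither statement was known, even over $\mathbb C$. The problem is the algebraic counterpart of the one of Andreotti--Norguet; we do not know a place where it is recorded as a formal conjecture. The analytic theorems do not settle it, because a Stein variety need not be affine, even when it is quasi-affine~\cite{Ne}. Indeed, both conclusions become false if the hypothesis is put on the analytic cohomology (cf.\ Example~\ref{ex:serre}).

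The idea of producing functions from cohomology classes is that of~\cite{AN}, and the use of power sums over the sheets of a projection is classical in the theory of cycles. Two further issues arise here. First, properness has to be tested on all valuations of the function field, and arcs running to the boundary are not enough. A valuation of higher rank leads to a special subfamily, along which the cycles may acquire multiplicities. Second, in characteristic $p$ a multiplicity can annihilate the integral. For this reason our integral takes values in Witt vectors.

Section~\ref{sec:trace} constructs the integral. Section~\ref{sec:levi} shows that it has enough poles, and deduces the theorem together with a connectedness property of incidence loci. Section~\ref{sec:ex} treats complements of partially ample subschemes (cf.~\S\ref{ssec:ample}), divisors and moduli of sheaves (cf.~\S\ref{ssec:sheaves}), and the sharpness of the hypotheses (cf.~\S\ref{ssec:sharp}). Standard facts are collected in the appendix.

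\section{$q$-finite schemes and traces of cohomology classes}\label{sec:trace}

\begin{notation}\label{not:XYU}
The ground field $k$ is algebraically closed, and $q\ges1$. Varieties are reduced and irreducible. Let $X$ be a projective scheme, $Y\subset X$ a closed subscheme, and $U:=X\sm Y$. Our hypotheses pass from $U$ to $U_{\rm red}$, so we take $X$ reduced. Subscripts denote base change. The functor $W$ and the Teichm\"uller lift $[\;\cdot\;]$ are explained in~\S\ref{app:witt}. In characteristic zero, $W(A)=A$ and $[a]=a$ for reduced $A$.
\end{notation}

\subsection{Basic properties}

\begin{definition}
\begin{enumerate}
\item We call $U$ \emph{$q$-finite} if $H^i(U,\cF)$ is finite dimensional for every $i>q$ and every coherent $\cF$. We write $\cd(U)\les q$ if all these groups vanish.
\item (cf.~\cite{GL}) A scheme is \emph{semi-affine} if it has a proper morphism to an affine space over $k$.
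\end{enumerate}
\end{definition}

The regular functions on a semi-affine scheme form a finitely generated algebra, by the coherence of proper direct images.

\begin{lemma}\label{lem:finite}
Let $\Lambda$ be an Artinian local ring with residue field $k$, and $\fB=\Lambda[\xi_1,\dots,\xi_r]$ a polynomial ring. Let $\fU$ be a quasi-projective $\Lambda$-scheme such that $\fU_{\rm red}$ is $q$-finite. Then $H^i(\fU_\fB,\cG)$ is a finitely generated $\fB$-module, for every $i>q$ and every coherent $\cG$ on $\fU_\fB$.
\end{lemma}

\begin{proof}
A coherent sheaf on $\fU$ has a finite filtration whose quotients are coherent on $\fU_{\rm red}$. By flat base change, the assertion therefore holds for the sheaves $\cO(m)$, $m\in\mathbb Z$. In general there is an exact sequence $0\to\cG'\to\cO(m)^{\oplus l}\to\cG\to0$. Thus the assertion for $H^i(\cG)$ follows from the one for $H^{i+1}(\cG')$. All the groups vanish for large $i$, and we conclude by descending induction.
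\end{proof}

\subsection{Linear projections}\label{ssec:proj}

\begin{notation}\label{not:family}
Let $S$ be a normal projective variety, and $Z\subset S\times X$ a closed subvariety which surjects onto $S$, with all fibres of dimension $q$. We assume that the open set
$$T:=\{s\in S\mid Z_s\cap Y=\emptyset\}$$
is non-empty. Let $\cO_X(1)$ be the $(q+1)$-st power of a very ample line bundle. We embed $X$ in $\PP^N$ by $\Pi:=H^0(X,\cO_X(1))$.

For $x=(x_0,\dots,x_q)\in\Pi^{q+1}$, consider
$$I_x:=\{(s,z,w)\in Z\times\PP^q\mid x_i(z)w_j=x_j(z)w_i\ \text{ for all }i,j\}.$$
Let $S_x\subset S$ be the open set of those $s$ for which $(I_x)_s\to\PP^q$ has finite fibres. It contains the open set $S'_x$ of those $s$ for which $x_0,\dots,x_q$ have no common zero on $Z_s$.
\end{notation}

\begin{lemma}\label{lem:proj}
Let $s_0\in S$ be a point, not necessarily closed. For general $x$ one has $s_0\in S'_x$, and $S\sm S_x$ has codimension at least two in $S$ (or is empty).
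\end{lemma}

\begin{proof}
Choose a closed specialization $s_1$ of $s_0$. As $\dim Z_{s_1}=q$, a general $x$ has no zero on $Z_{s_1}$. Hence $S'_x$ contains $s_1$, and so also $s_0$.

Let $\Sigma\subset S\times\PP^q\times\Pi^{q+1}$ be the closed set of triples $(s,w,x)$ such that the fibre of $I_x$ over $(s,w)$ is infinite. Fix closed points $s,w$. That fibre is cut out in $Z_s$ by $q$ linear combinations $y_1,\dots,y_q$ of the $x_i$, and $x\mapsto(y_1,\dots,y_q)$ is a linear surjection onto $\Pi^q$. If the fibre is infinite, some $y_j$ vanishes on a positive dimensional component of $Z_s\cap\{y_1=\dots=y_{j-1}=0\}$. Since $\Pi$ separates any $q+2$ points, this imposes at least $q+2$ linear conditions on $y_j$. Therefore
$$\dim\Sigma\les\dim S+q+\dim\Pi^{q+1}-(q+2).$$
The fibre of $\Sigma$ over a general $x$ has dimension at most $\dim S-2$, and it surjects onto $S\sm S_x$.
\end{proof}

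For the rest of this section we fix such an $x$. Its entries are linearly independent, since they have no common zero on a $q$-dimensional projective set. We complete them to a basis $x_0,\dots,x_N$ of $\Pi$.

Let $\Gamma\subset I_x|_{S_x}$ be the closure of the graph of $(x_0:\dots:x_q)\colon Z\dashrightarrow\PP^q$. The projection
$$\pi\colon\Gamma\to P:=S_x\times\PP^q$$
is finite and surjective. Over $S'_x$ one has $\Gamma=Z$. The quotients $x_i/w_i$ glue to a section $u$ of $\cO_X(1)\otimes\cO_{\PP^q}(-1)$ on $\Gamma$, so that
\begin{equation}\label{eq:u}
x_i=u\,w_i,\qquad 0\les i\les q.
\end{equation}

Let $L$ be a finite normal extension of $k(P)$ containing $k(\Gamma)$, let $G$ be its automorphism group over $k(P)$, and $P'$ the normalization of $P$ in $L$. The distinct $k(P)$-embeddings of $k(\Gamma)$ in $L$ define finite surjective $P$-morphisms
$$\gamma_1,\dots,\gamma_\delta\colon P'\to\Gamma,$$
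which we call the \emph{sheets}. They are permuted by $G$. As $P$ is normal, $G$ acts transitively on the geometric fibres of $P'\to P$ (cf.~\cite[V, \S2, no.~3]{Bo}). Consequently, for a geometric point $\omega$ of $P$ and any lift $\omega'$ of it to $P'$, there is an equality of sets
\begin{equation}\label{eq:fibre}
\pi^{-1}(\omega)=\{\gamma_1(\omega'),\dots,\gamma_\delta(\omega')\}.
\end{equation}
In characteristic $p$, we take the length $n$ of the Witt vectors so large that $p^n>\delta$. In characteristic zero, $n=1$. In both cases
\begin{equation}\label{eq:n}
\text{the integers $1,\dots,\delta$ are non-zero in $W(\kappa)$, for every field $\kappa\supset k$.}
\end{equation}

\subsection{The integral of a cohomology class}\label{ssec:int}

In this subsection, $Q$ stands either for an affine open subset of $S_x$, or for the spectrum of a field mapping to $S_x$.

\begin{lemma}\label{lem:trace}
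There is a unique map of sheaves $\Tr\colon\pi_*W(\cO_{\Gamma_Q})\to W(\cO_{\PP^q_Q})$ such that
\begin{equation}\label{eq:trace}
\Tr(g)(\omega)=\sum_{i=1}^\delta g\big(\gamma_i(\omega')\big),
\end{equation}
for every geometric point $\omega$ and every lift $\omega'$ of it to $P'_Q$. It is $W(\cO_{\PP^q_Q})$-linear and compatible with change of $Q$.
\end{lemma}

\begin{proof}
Let $\Spec C\subset\PP^q_Q$ be an affine open set and $\Spec C'$ its pre-image in $P'_Q$. The ring $C$ is a normal domain. The element $\sum_i\gamma_i^*g\in W(C')$ is $G$-invariant, so each of its components $h\in(C')^\perf$ is constant on the geometric fibres over $\Spec C$.

Let $c$ be the value of $h$ on the geometric generic fibre. It is invariant under all automorphisms of the algebraic closure of the fraction field of $C$, so it is purely inseparable over that field. It is also integral over $C$. Hence $c\in C^\perf$. Now $h-c$ vanishes on a component of $\Spec C'$ which surjects onto $\Spec C$. Being constant on geometric fibres, it vanishes everywhere. This proves the existence of $\Tr$. The other assertions follow from~\eqref{eq:trace}, since an element of $W(C)$ is determined by its values.
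\end{proof}

The cohomology of $W(\cO(-q-1))$ on $\PP^q_Q$ is computed by the standard covering. By~\eqref{eq:monoid}, a \v Cech $q$-cochain is a finite linear combination, over $W(\cO(Q))$, of monomials $[w_0^{a_0}\cdots w_q^{a_q}]$ of degree $-q-1$. The exponents may have $p$-power denominators. Each monomial occurring in a coboundary has some $a_i\ges0$. So the coefficient of $[w_0\cdots w_q]^{-1}$ defines a map $\res$ on cohomology.

The sheaves $W(\cL)$ have no higher direct images under the affine morphism $\pi$. We can therefore form the composition
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau_Q\colon H^q\big(\Gamma_Q,W(\cO_X(-q-1))\big)
&\xrightarrow{\,[u^{q+1}]\,}H^q\big(\Gamma_Q,W(\pi^*\cO(-q-1))\big)\\
&\xrightarrow{\;\Tr\;}H^q\big(\PP^q_Q,W(\cO(-q-1))\big)
\xrightarrow{\;\res\;}W(\cO(Q)).
\end{aligned}
\end{equation}
It is $W(\cO(Q))$-linear and compatible with change of $Q$.

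In order to use Lemma~\ref{lem:finite}, we apply $\tau_Q$ to classes coming from coherent sheaves. Put $\Lambda:=W(k)$. Let $B$ be a $k$-algebra with generators $b_1,\dots,b_r$, and $\fB:=\Lambda[\xi_1,\dots,\xi_r]$. The surjection $\fB\to B$, $\xi_i\mapsto b_i$, makes any closed subscheme $F\subset\PP^N_B$ a closed subscheme of $\PP^N_\fB$. Its \emph{thickening} $\mathfrak F\subset\PP^N_\fB$ is defined by the $n$-th power of its ideal.

The assignments $\xi_i\mapsto[b_i]$ and $x_i/x_j\mapsto[x_i/x_j]$ define a homomorphism of $\Lambda$-algebras $\cO_{\PP^N_\fB}\to W(\cO_F)$. It sends the ideal of $F$ into the kernel of $W(\cO_F)\to\cO_F^\perf$, whose $n$-th power is zero. It also respects the transition functions of $\cO(m)$. We obtain maps
\begin{equation}\label{eq:theta}
\theta\colon\cO_{\mathfrak F}(m)\to W(\cO_F(m)),\qquad m\in\mathbb Z.
\end{equation}
Let $\fX\subset\PP^N_\Lambda$ be the thickening of $X$ (take $B=k$ and $r=0$), and $\fU\subset\fX$ the open subscheme with underlying set $U$.

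\begin{proposition}\label{prop:rho}
For each $\alpha\in H^q(\fU,\cO(-q-1))$ there is an element $\rho(\alpha)\in W(\cO(T))$ such that
$$\rho(\alpha)(t)=\tau_{\Spec k(t)}\big(\theta(\alpha)|_{\Gamma_t}\big),\qquad\text{for all points }t\in T\cap S_x.$$
\end{proposition}

\begin{proof}
For an affine open set $Q\subset T\cap S_x$, the projection $\Gamma_Q\to X$ has its image in $U$. Pull back $\theta(\alpha)$ to $\Gamma_Q$ and apply $\tau_Q$. By compatibility with change of $Q$, the results glue to an element of $W(\cO(T\cap S_x))$ with the stated values. Finally $\cO(T\cap S_x)=\cO(T)$, by Lemma~\ref{lem:proj} and the normality of $T$.
\end{proof}

\section{Convexity properties of cycle spaces}\label{sec:levi}

With the terminology above, the algebraic Levi problem for cycle spaces reads as follows.

\begin{problem}
Are the varieties parametrizing the complete $q$-cycles of $U$ semi-affine when $U$ is $q$-finite? Are they affine when $\cd(U)\les q$?
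\end{problem}

We first treat a single irreducible family, with $Y$ a Cartier divisor.

\subsection{Families avoiding a divisor}

\begin{theorem}\label{thm:family}
In the situation of~\ref{not:family}, suppose that $Y$ is an effective Cartier divisor and that $U$ is $q$-finite. Then $T$ is semi-affine.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:val}, it suffices to show that a valuation ring $V$ of $k(S)$ which contains $\cO(T)$ has a centre on $T$. Suppose that it does not. We shall prove that a certain linear functional has bounded denominators, and then evaluate it on classes for which this is impossible.

\smallskip\noindent\emph{Step 1: reduction to rank one.}
The primes of $V$ form a finite chain. As $S$ is projective, each of them has a centre on $S$. The centre of the zero ideal is in $T$, and that of the maximal ideal is not. So there are consecutive primes $\fp\subset\fp'$ with centres
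$$t\in T,\qquad s\notin T.$$
The valuation ring $(V/\fp)_{\fp'}$ has rank one. It induces a non-archimedean absolute value $|\cdot|$ on $K:=k(t)$, whose valuation ring $R$ dominates the local ring of $\overline{\{t\}}$ at $s$. Our assumption on $V$ gives
\begin{equation}\label{eq:inR}
f(t)\in R,\qquad\text{for all }f\in\cO(T).
\end{equation}
Extend $|\cdot|$ to an algebraic closure $\bar K$. Let $\bar R$ be its valuation ring and $\kappa$ the residue field.

Choose $x$ as in Lemma~\ref{lem:proj}, with $s_0=s$, and make the constructions of \S\S\ref{ssec:proj}--\ref{ssec:int}. Let $\Spec B$ be an affine open neighbourhood of $s$ in the variety $\overline{\{t\}}\cap S'_x$. Then $B\subset R$, and the fraction field of $B$ is $K$. Choose generators of $B$ and form $\fB$. The homomorphism $\fB\to W(K)$ has its image in $W(R)$.

\smallskip\noindent\emph{Step 2: bounded denominators.}
The thickening of $Z_B\subset\PP^N_B$ is a closed subscheme of $\fX_\fB$. Let $\fZ$ be its intersection with $\fU_\fB$, and put
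$$M:=H^q\big(\fZ,\cO(-q-1)\big).$$
As $t\in T\cap S'_x$, the scheme $\Gamma_K=Z_K$ maps to $Z_B\cap U_B$. Applying $\theta$, restricting to $\Gamma_K$, and applying $\tau_{\Spec K}$, we get a $\fB$-linear map
$$\tau\colon M\to W(K).$$
Consider the restriction
$$H^q\big(\fU,\cO(-q-1)\big)\otimes_\Lambda\fB=H^q\big(\fU_\fB,\cO(-q-1)\big)\longrightarrow M.$$
The map $\tau$ sends the image of $\alpha\otimes1$ to $\rho(\alpha)(t)$. This lies in $W(R)$, by Proposition~\ref{prop:rho} and~\eqref{eq:inR}. The cokernel of the restriction embeds in $H^{q+1}(\fU_\fB,\mathcal I_\fZ(-q-1))$, so it is finitely generated by Lemma~\ref{lem:finite}. Therefore $\tau(M)$ is contained in a finitely generated $W(R)$-submodule of $W(K)$. By~\eqref{eq:teich}, there is a non-zero $c\in R$ such that
\begin{equation}\label{eq:bound}
[c]\cdot\tau(M)\subset W(R).
\end{equation}

\smallskip\noindent\emph{Step 3: one sheet tends to $Y$.}
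Since $T\neq\emptyset$, the intersection $Z\cap(S\times Y)$ is a Cartier divisor on $Z$. Its components have dimension $\dim S+q-1$, and none of them dominates $S$. Their non-empty fibres thus have dimension at least $q$. As $s\notin T$, the projective set $Z_s\cap Y$ has dimension $q$. In particular, it meets the linear space $\{x_1=\dots=x_q=0\}$.

Let $o:=(1:0:\dots:0)\in\PP^q$. Together with $\Spec\bar R\to S'_x$, it defines an $\bar R$-point of $P$. This point lifts to $P'$, because $P'\to P$ is finite and surjective. Applying the sheets, we obtain $\bar R$-points $z_1,\dots,z_\delta$ of the affine scheme $X_0:=X\cap\{x_0\neq0\}$. Their generic points lie in $U$. By~\eqref{eq:fibre}, their reductions exhaust the $\kappa$-points of $Z_s\cap\{x_1=\dots=x_q=0\}$. So one of them, say $z_1$, reduces to a point of $Y$.

Let $y$ be the canonical section of $\cO_X(Y)$. Choose a section $a$ of $\cO_X(Y)$ on $X_0$ which does not vanish at the reduction of $z_1$. Then $g:=a/y$ is a regular function on the affine scheme $X_0\sm Y$, and
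\begin{equation}\label{eq:pole}
|g(z_1)|>1.
\end{equation}
The scheme $\fU\cap\{x_0\neq0\}$ is affine too, so $g$ lifts to a function $\tilde g$ on it. In characteristic $p$ one has $\theta(\tilde g)\equiv[g]\bmod p$; we replace $g$ and $\tilde g$ by their $p^{n-1}$-st powers. In any characteristic we then have $\theta(\tilde g)=[g]$, and~\eqref{eq:pole} still holds.

\smallskip\noindent\emph{Step 4: power sums.}
The $q+1$ open sets $\{x_i\neq0\}$, $0\les i\les q$, cover $\fZ$, since $\Spec B\subset S'_x$. For $j\ges1$, the \v Cech $q$-cochain $\tilde g^{\,j}/(x_0\cdots x_q)$ therefore defines a class $\zeta_j\in M$.

On $\Gamma_K$ this covering is the pre-image of the standard covering of $\PP^q_K$. By~\eqref{eq:u}, the first two arrows of~\eqref{eq:tau} take our cochain to
$$\Tr\big([g]^j\big)\cdot[w_0\cdots w_q]^{-1},\qquad\text{where }\ \Tr\big([g]^j\big)\in W\big(K[w_1/w_0,\dots,w_q/w_0]\big).$$
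The residue is the constant term of $\Tr([g]^j)$, that is, its value at $o$. Writing $g_i:=g(z_i)\in\bar K$, we find from~\eqref{eq:trace} that
\begin{equation}\label{eq:power}
\tau(\zeta_j)=[g_1]^j+\dots+[g_\delta]^j.
\end{equation}

Let $g_*$ be one of the $g_i$ of largest absolute value, and $e_i:=g_i/g_*\in\bar R$. Then
$$\sum_{i=1}^\delta[e_i]^j=\big[c^{-1}g_*^{-j}\big]\cdot[c]\,\tau(\zeta_j).$$
The factor $[c]\tau(\zeta_j)$ belongs to $W(\bar R)$, by~\eqref{eq:bound}. By~\eqref{eq:pole}, one has $|c^{-1}g_*^{-j}|<1$ for all large $j$. For these $j$, the left-hand side reduces to zero in $W(\kappa)$.

Let $\varepsilon_1,\dots,\varepsilon_l\in\kappa$ be the distinct non-zero residues of the $e_i$, and $\nu_1,\dots,\nu_l$ their multiplicities. Here $l\ges1$, because some $e_i$ equals $1$. We have shown that
$$\nu_1[\varepsilon_1]^j+\dots+\nu_l[\varepsilon_l]^j=0\quad\text{in }W(\kappa),\qquad\text{for all }j\gg0.$$
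Take $l$ consecutive values of $j$. The determinant of the resulting linear system has non-zero image in $\kappa$, by Vandermonde's formula, so it is a unit of the local ring $W(\kappa)$. Hence $\nu_1=0$ in $W(\kappa)$. As $1\les\nu_1\les\delta$, this contradicts~\eqref{eq:n}.
\end{proof}

\begin{remark}
The last lines show why Witt vectors are used. With the ordinary trace in characteristic $p$, the argument would only prove that the multiplicities $\nu_1,\dots,\nu_l$ are divisible by $p$. This happens, for instance, when the family degenerates to $p$ times a cycle at the point $t$.
\end{remark}

\subsection{Application to Chow varieties}

We return to an arbitrary closed subscheme $Y\subset X$. Degrees of cycles refer to any fixed projective embedding of $X$; see~\S\ref{app:chow}.

\begin{theorem}\label{thm:main}
Suppose that $U$ is $q$-finite, and let $d\ges1$.
\begin{enumerate}
\item The normalization of each irreducible component of $\Chow_{q,d}(U)$ is semi-affine.
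\item If $U$ contains no complete subvariety of dimension $q+1$, then $\Chow_{q,d}(U)$ is affine. In particular, this holds when $\cd(U)\les q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\bar C$ be the normalization of the closure of the component in $\Chow_{q,d}(X)$, and $C\subset\bar C$ the pre-image of $\Chow_{q,d}(U)$. Let $\tilde X\to X$ be the blow-up of $Y$, with exceptional divisor $E$. Thus $\tilde X\sm E=U$.

Over a dense open subset of $C$, the reduced incidence set is a flat family of complete subschemes of $U$. It defines a rational map from $\bar C$ to the Hilbert scheme of $\tilde X$. Let $S$ be the normalization of the closure of its graph. We obtain a projective birational morphism $\sigma\colon S\to\bar C$ and a flat family $Z'\subset S\times\tilde X$. Its generic fibre has pure dimension $q$. So the irreducible components $Z_1,\dots,Z_m$ of $Z'$ surject onto $S$, with all fibres of dimension $q$.

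The image of $Z'$ in $S\times X$ is the closure of its generic fibre. By~\S\ref{app:chow}, it is the incidence set of $S\to\Chow_{q,d}(X)$. Therefore
$$\sigma^{-1}(C)=T_1\cap\dots\cap T_m,\qquad T_i:=\{s\in S\mid (Z_i)_s\cap E=\emptyset\}.$$
Each $T_i$ is semi-affine, by Theorem~\ref{thm:family} applied to $(\tilde X,E)$. The diagonal embeds their intersection as a closed subvariety of $T_1\times\dots\times T_m$. Hence there is a proper morphism $f$ from $\sigma^{-1}(C)$ to an affine space. As $C$ is normal, $f=f'\circ\sigma$ for a morphism $f'$ defined on $C$. As $\sigma$ is surjective, $f'$ is proper.

(ii) Suppose that $C$ contains a complete curve. The supports of the corresponding cycles fill a closed subset of $X$ which lies in $U$ and has dimension at most $q+1$. By hypothesis its dimension is $q$, so it carries only finitely many effective $q$-cycles of degree $d$. This contradicts the finiteness of $C\to\Chow_{q,d}(U)$.

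Thus $f'$ is finite, and $C$ is affine. This holds for every component, so $\Chow_{q,d}(U)$ is the image of an affine scheme under a finite surjection. It is affine by Chevalley's theorem~\cite[6.7.1]{EGA}.

Finally, a projective variety $F$ of dimension $q+1$ has $H^{q+1}(F,\cO_F(-m))\neq0$ for large $m$. So it cannot be contained in $U$ if $\cd(U)\les q$.
\end{proof}

\begin{corollary}\label{cor:conn}
Suppose $\cd(X\sm Y)\les q$. Let $S$ be a projective variety and $h\colon S\to\Chow_{q,d}(X)$ a morphism with $\dim h(S)\ges2$. Then the set of those $s\in S$ for which the cycle $h(s)$ meets $Y$ is non-empty and connected.
\end{corollary}

\begin{proof}
Let $S\to S_1\to\Chow_{q,d}(X)$ be the Stein factorization. The pre-image of $\Chow_{q,d}(U)$ in $S_1$ is affine, possibly empty. The complement of an affine open set in a complete variety of dimension at least two is non-empty and connected (cf.~\cite[Corollary~II.6.2]{H2}). So is its pre-image in $S$, because $S\to S_1$ is proper and surjective, with connected fibres.
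\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Complements of partially ample subschemes}\label{ssec:ample}

A line bundle $\cL$ on a projective scheme is called \emph{$q$-ample} here if $H^i(\cF\otimes\cL^m)=0$ for every coherent $\cF$, every $i>q$, and all $m$ large with respect to $\cF$ (cf.~\cite{To}). Let $E\subset\tilde X$ be, as before, the exceptional divisor of the blow-up of $Y$.

\begin{corollary}\label{cor:ample}
\begin{enumerate}
\item If $\cO_{\tilde X}(E)$ is $q$-ample, then $\Chow_{q,d}(X\sm Y)$ is affine.
\item If $\cO_E(E)$ is $q$-ample, then the normalizations of its components are semi-affine.
\end{enumerate}
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:main} by the usual argument (cf.~\cite[\S5]{Ot}). For a line bundle $\cL$ on $\tilde X$, one has $H^i(U,\cL)=\varinjlim H^i(\tilde X,\cL(mE))$. Let $i>q$. In case (i) the terms vanish for large $m$. In case (ii) the transition maps are surjective for large $m$, so the limit is finite dimensional. One passes to arbitrary coherent sheaves by descending induction, as in Lemma~\ref{lem:finite}.
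\end{proof}

Part (i) applies to Ottem's ample subschemes of codimension $q+1$ (cf.~\cite[Definition~3.1]{Ot}). More generally, it applies to Halic's $r$-ample subschemes of codimension $c$, with $q=r+c-1$ (cf.~\cite[Definition~1.2]{Hal}).

\subsection{Divisors and sheaves with complete support}\label{ssec:sheaves}

By Lichtenbaum's theorem (cf.~\cite{Kl}), a non-complete variety of dimension $q+1$ has cohomological dimension at most $q$. So the cohomological hypothesis is automatic for divisors.

\begin{corollary}
The Chow varieties of effective Weil divisors with complete support, on a non-complete quasi-projective variety of dimension at least two, are affine.
\end{corollary}

For a polynomial $\chi$ of degree $q$, let $\mathcal M_\chi(X)$ be the projective moduli scheme of semistable sheaves on $X$ with Hilbert polynomial $\chi$ (cf.~\cite{Si,La}). Let $\mathcal M_\chi(U)$ be the open subscheme of sheaves supported in $U$.

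\begin{corollary}
If $\cd(U)\les q$, then $\mathcal M_\chi(U)$ is projective over an affine scheme of finite type.
\end{corollary}

\begin{proof}
Assigning to a sheaf the Chow form of its cycle is a morphism from $\mathcal M_\chi(X)$ to a projective space (cf.~\cite{KM}). Let $\bar D$ be its scheme-theoretic image, and $D\subset\bar D$ the open subscheme of cycles supported in $U$. Then $D_{\rm red}$ is closed in some $\Chow_{q,d}(U)$, so $D$ is affine. A semistable sheaf is pure, so it has the same support as its cycle. Hence $\mathcal M_\chi(U)$ is the pre-image of $D$.
\end{proof}

When $U$ is the cotangent bundle of a smooth projective curve, this is the familiar properness of the Hitchin map. The corollary provides such a map for one-dimensional sheaves on any non-complete quasi-projective surface.

\subsection{Sharpness of the hypotheses}\label{ssec:sharp}

\begin{example}\label{ex:serre}
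Let $k=\mathbb C$, and let $F$ be Serre's surface, the non-trivial $\mathbb G_a$-torsor over an elliptic curve (cf.~\cite[Example~VI.3.2]{H2}). It is biholomorphic to $\mathbb C^*\times\mathbb C^*$, but all its regular functions are constant, and $\cd(F)=1$. Let $\bar F$ be a projective compactification, and put
$$U:=F\times\PP^q\subset X:=\bar F\times\PP^q.$$
The complete $q$-dimensional subvarieties of $U$ are the fibres over $F$. If $d$ is their degree, then $F\to\Chow_{q,d}(U)$ is finite and bijective, so $F$ is the normalization. It is not semi-affine.

Here $\cd(U)=q+1$, so the range $i>q$ in the theorem cannot be replaced by $i>q+1$. Moreover, $U^{\rm an}$ is proper over a Stein manifold, with $q$-dimensional fibres. Therefore $H^i(U^{\rm an},\cF)=0$ for all $i>q$ and all coherent analytic $\cF$. Thus the analytic vanishing implies neither of our conclusions.
\end{example}

\appendix
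\section{Background material}

\subsection{Chow varieties}\label{app:chow}

We use the classical construction (cf.~\cite[Chapter~I, \S9]{Sa}, \cite[I.3--I.4]{Ko}). The Chow forms of the effective $q$-cycles of degree $d$ on an embedded projective scheme $X$ are the closed points of a reduced projective scheme $\Chow_{q,d}(X)$, which may be reducible.

For a morphism $h$ from a variety $S$ to $\Chow_{q,d}(X)$, the \emph{incidence set}
$$\{(s,z)\in S\times X\mid z\text{ lies in the support of }h(s)\}$$
is closed, and each of its irreducible components dominates $S$. For a smooth curve $S$, the last property expresses that specialization of Chow forms agrees with specialization of cycles. The general case follows by joining a given point of $S$ to a general one by a curve. The cycles supported in $U$ form an open subset, denoted by $\Chow_{q,d}(U)$.

\subsection{Witt vectors}\label{app:witt}

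Let $A$ be a $k$-algebra. In characteristic zero we put $n=1$ and $W(A):=A^\perf:=A_{\rm red}$, and $[a]$ is the class of $a$. In characteristic $p$ we let $A^\perf$ be the direct limit of $A$ under Frobenius, and $W(A):=W_n(A^\perf)$ the ring of Witt vectors of length $n$ (cf.~\cite[II, \S\S4--6]{Se}). The Teichm\"uller lift $[a]=(a,0,\dots,0)$ is multiplicative, and
\begin{equation}\label{eq:teich}
[c]\cdot(a_0,a_1,\dots,a_{n-1})=\big(ca_0,\,c^pa_1,\,\dots,\,c^{p^{n-1}}a_{n-1}\big).
\end{equation}
The ring $W(A)$ is the unique flat $\mathbb Z/p^n$-algebra whose reduction modulo $p$ is $A^\perf$. It follows that, for $H=\mathbb N^a\times\mathbb Z^b$, the Teichm\"uller lifts of the monomials give an isomorphism
\begin{equation}\label{eq:monoid}
W(A[H])\cong W(A)\big[H[1/p]\big].
\end{equation}
In characteristic zero the same holds, with $H$ in place of $H[1/p]$.

On a scheme $F$, these rings form a Zariski sheaf $W(\cO_F)$. For a line bundle $\cL$, let $W(\cL)$ be the invertible $W(\cO_F)$-module whose transition functions are the Teichm\"uller lifts of those of $\cL$. It is functorial for pull-backs, and a homomorphism $v\colon\cL\to\cL'$ induces $[v]\colon W(\cL)\to W(\cL')$. The sheaf $W(\cL)$ has a finite filtration whose quotients are isomorphic to the quasi-coherent sheaf $\cL\otimes\cO_F^\perf$. Hence it has no higher cohomology on affine schemes.

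\subsection{Valuations}

The following criterion is a standard consequence of Zariski's compactness theorem (cf.~\cite[VI, \S17]{ZS}).

\begin{lemma}\label{lem:val}
Let $T$ be a variety. If every valuation ring of $k(T)$ which contains $\cO(T)$ has a centre on $T$, then $T$ is semi-affine.
\end{lemma}

\begin{proof}
The valuation rings of $k(T)$ containing $k$ form a closed, hence compact, subset of $\{0,1\}^{k(T)}$. For $f\in k(T)$, the condition $f\in V$ is open and closed. A valuation ring has a centre on $T$ exactly when it contains the finitely many generators of one of finitely many affine charts. So the rings without a centre on $T$ form a compact set.

By hypothesis, this set is covered by the open sets $\{V\mid f\notin V\}$, with $f\in\cO(T)$. Finitely many functions $f_1,\dots,f_m$ suffice. Then every valuation ring of $k(T)$ containing $k[f_1,\dots,f_m]$ has a centre on $T$. By the valuative criterion~\cite[7.3.10]{EGA}, the morphism $T\to\Spec k[f_1,\dots,f_m]$ is proper.
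\end{proof}

\end{document}
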